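# A determinant proof of Ozeki's theorem on torsion over iterated Lubin–Tate extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\widetilde K$ be the field obtained from a $p$-adic field $K$ by adjoining all $\pi$-power division points of the $K$-points of a Lubin–Tate group. Ozeki proved that commutative algebraic groups have finite torsion over finite extensions of $\widetilde K$, unless the norm of $\pi$ is a Weil integer of a special kind. We give a short proof. One determinant and one dimension count replace the theory of locally algebraic characters and the computation of their crystalline Frobenius. The proof also gives a slightly stronger statement.

## 1. Introduction

All algebraic extensions of $\mathbb Q_p$ are taken inside a fixed algebraic closure $\overline{\mathbb Q}_p$. Write $\overline{\mathfrak m}$ for the maximal ideal of its ring of integers. Fix a finite extension $k/\mathbb Q_p$ with residue field $\mathbb F_q$ and a uniformizer $\pi$, and put

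$$d=[k:\mathbb Q_p],\qquad N=\mathrm{Nr}_{k/\mathbb Q_p}(\pi).$$

Let $F$ be a Lubin–Tate formal $\mathcal O_k$-module for $\pi$, and let $k_\pi=k(F[\pi^\infty])$. For a finite extension $K/k$, put

$$\widetilde K=K\bigl(x\in\overline{\mathfrak m} : [\pi^n](x)\in K\text{ for some }n\ge1\bigr).$$

A *$q$-Weil integer of weight $w$* is an algebraic integer all of whose complex absolute values equal $q^{w/2}$. Consider the following conditions, where $m$ is a positive integer.

- $(\mathrm W_m)$: $N$ is a $q$-Weil integer of weight $m/c$ for some integer $1\le c\le m$.
- $(\mu)$: $N/q$ is a root of unity.

**Theorem.** *Let $K/k$ and $L/\widetilde K$ be finite extensions. Let $X$ be a commutative algebraic group over $L$ such that $X(L)_{\rm tor}$ is infinite.*

*(a) If $X$ is an abelian variety with potentially good reduction, then $(\mathrm W_d)$ holds.*

*(b) In general, $(\mathrm W_d)$ or $(\mu)$ holds.*

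*(c) Suppose that $X$ is defined over $K$, that $\dim X\le g$, and that $K/\mathbb Q_p$ has residue degree at most $f$. Then $N$ lies in a finite set of $q$-Weil integers depending only on $q$, $f$ and $g$.*

### Previous results

For abelian varieties with potentially good reduction, Imai [Im] proved finiteness of torsion over $K(\mu_{p^\infty})$. Kubo and Taguchi [KT] proved it over $K(K^{1/p^\infty})$. Ozeki [O1] proved it over $Kk_\pi$ under a condition on $N$.

The best previous results for $\widetilde K$ are Ozeki's [O2, Theorems 1.1–1.3]. They are (a), (b) and (c) with two differences. The degree $d$ is replaced by the degree $d_G$ of the Galois closure of $k/\mathbb Q_p$, and the finite set in (c) may depend on $k$.

For $k/\mathbb Q_p$ Galois, the later paper [O3] records a finer necessary condition over $k_\pi$, obtained by essentially the same arguments. It also proves a partial converse. I know of no other proof of the theorems of [O2].

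### What is new

The main contribution is a simpler proof. The argument of [O1, O2] has four steps:

1. Split part of the Tate module into characters over a large coefficient field.
2. Use the theorem that Hodge–Tate characters are locally algebraic to express these through conjugates of Lubin–Tate characters, and compare exponents over a Galois closure.
3. Compute the crystalline Frobenius of the resulting products, using Conrad's description of crystalline characters.
4. Take norms to isolate $N$.

We use none of these steps. We take the determinant over $\mathbb Q_p$ at the outset and evaluate it at the Artin symbol of $\pi$. This shows that $N$ has weight $h/a$, where $h$ is the dimension of the representation and $a$ is the multiplicity of its Hodge–Tate weight $1$ (Lemma 1). Counting the dimension of one vector space in two ways then gives $h/a=d/c$ (Lemma 2). The same determinant identity gives (c), for which [O2] needs a separate argument and an auxiliary Lubin–Tate tower.

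Since $d$ divides $d_G$, condition $(\mathrm W_d)$ implies $(\mathrm W_{d_G})$. So the Theorem contains all three of Ozeki's theorems, and (a) is strictly stronger. For example, let $p\equiv2\pmod 3$ and $k=\mathbb Q_p(\pi)$ with $\pi^3=p$. Then $d=3$, $d_G=6$, and $N=p=q$ has weight $2$. Thus $(\mathrm W_6)$ holds but $(\mathrm W_3)$ fails.

The two reductions in Sections 4 and 5 are not new ideas, and we give short complete proofs of them. Section 4 uses the conjugation argument of Kubo and Taguchi, who credit S. Yasuda; it was adapted to $\widetilde K$ in [O2]. Section 5 follows Ozeki's use of rigid uniformization. Determinants of crystalline representations appear in the cyclotomic setting in [CSW]. Lemma 2 is modelled on the familiar tangent space count in the theory of complex multiplication. No result of [Im, KT, CSW, O1, O2, O3] is used below.

## 2. Standard facts

For a finite extension $K/\mathbb Q_p$, let $G_K$ be its absolute Galois group and $q_K=p^{f_K}$ the order of its residue field. Ramification indices and residue degrees are written $e_{K'/K}$ and $f_{K'/K}$. Let $\chi$ be the $p$-adic cyclotomic character, and let $\breve{\mathbb Q}_p$ be the completion of the maximal unramified extension of $\mathbb Q_p$.

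If $X$ is $\mathbb G_m$ or an abelian variety over $K$, then $V_p(X)$ denotes its rational Tate module. For $M/K$ algebraic, $X(M)[p^\infty]$ is infinite if and only if $V_p(X)^{G_M}\ne0$, because an inverse limit of nonempty finite sets is nonempty.

**(F1) Local class field theory** [LT, Se]. The extension $k_\pi/k$ is abelian and totally ramified, and $G_k$ acts on $F[\pi^\infty]$ through a surjection onto $\mathcal O_k^\times$. With the arithmetic normalization, $\mathrm{Art}_k(\pi)$ fixes $k_\pi$. For $u\in\mathbb Z_p^\times$, the element $\mathrm{Art}_{\mathbb Q_p}(p^ju)$ acts on $\overline{\mathbb F}_p$ by $x\mapsto x^{p^j}$ and has cyclotomic character $u^{-1}$.

For $K/k$ of degree $n$, let $\sigma_K\in G_K$ be a lift of $\mathrm{Art}_K(\pi)$. By norm functoriality, it restricts to $\mathrm{Art}_k(\pi^n)$ and to $\mathrm{Art}_{\mathbb Q_p}(N^n)$. Since $N/q\in\mathbb Z_p^\times$, we get

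$$\sigma_K|_{k_\pi}=1,\qquad \sigma_K(x)=x^{q^n}\ \text{ on }\overline{\mathbb F}_p,\qquad \chi(\sigma_K)=(q/N)^n. \tag{1}$$

**(F2) Hodge–Tate decomposition** [Ta; Fo2, §3]. Let $A/K$ be an abelian variety with potentially good reduction, and let $V\subset V_p(A)$ be a subrepresentation of dimension $h$. Then

$$V\otimes_{\mathbb Q_p}\mathbb C_p\cong\mathbb C_p^{\,h-a}\oplus\mathbb C_p(1)^a,\qquad a=a(V):=\dim_K\bigl(V\otimes_{\mathbb Q_p}\mathbb C_p(-1)\bigr)^{G_K}.$$

The number $a(V)$ does not change under finite extension of $K$.

**(F3) The crystalline formalism** [Fo2, §5]. The ring $B_{\rm cris}$ contains $\breve{\mathbb Q}_p$, with its usual Galois action and Frobenius $\varphi$. It also contains an element $t$ on which Galois acts by $\chi$ and which satisfies $\varphi t=pt$.

Crystalline representations are stable under subobjects and exterior powers. On them, the contravariant functor $D(V)=\mathrm{Hom}_{G_K}(V,B_{\rm cris})$ is exact, preserves dimensions and commutes with exterior powers. Here $D(V)$ is a vector space over the maximal unramified subfield of $K$, and $\Phi=\varphi^{f_K}$ acts linearly on it.

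A crystalline representation $V$ of dimension one over $\mathbb Q_p$ and of Hodge–Tate weight $a$ is an unramified twist of $\chi^a$. Equivalently, the elements of $D(V)$ take values in $t^a\breve{\mathbb Q}_p$.

**(F4) Good reduction** [Mu, §21; Fo1; KM]. Let $A/K$ be an abelian variety with good reduction. Its *Frobenius eigenvalues* are the roots of the characteristic polynomial of the Frobenius endomorphism of its reduction. They are $q_K$-Weil integers of weight $1$ and of degree at most $2\dim A$ over $\mathbb Q$. Extending $K$ to $K'$ raises them to the power $f_{K'/K}$. The representation $V_p(A)$ is crystalline, and they are the eigenvalues of $\Phi$ on $D(V_p(A))$.

The last fact is needed only for (b) and (c).

**(F5) Structure and uniformization.** The identity component of a commutative algebraic group over $K$ is an extension of an abelian variety by the product of a torus and a vector group (see [Br]).

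For any abelian variety $A/K$, the group $A(K)_{\rm tor}$ is finite [Ma], and $A$ has semistable reduction over $K(A[15])$ [SGA7, IX, 4.7].

If $A/K$ is semistable, there is a $G_K$-equivariant exact sequence

$$0\to\Lambda\to S(\overline{\mathbb Q}_p)\to A(\overline{\mathbb Q}_p)\to0.$$

Here $\Lambda$ is free abelian of finite rank, and $S/K$ is an extension of an abelian variety $B$ by a torus, where $B$ has good reduction and $\dim B\le\dim A$ [Ra; BX, §1].

## 3. The Lubin–Tate extension

From now on, $K$ denotes a finite extension of $k$.

**Lemma 1.** *Let $A/K$ be an abelian variety with good reduction. Let $V\ne0$ be a subrepresentation of $V_p(A)$ on which $G_{Kk_\pi}$ acts trivially. Put $h=\dim V$, $a=a(V)$, $n=[K:k]$ and $e=e_{K/k}$. Then*

$$N^{an}=(\alpha_1\cdots\alpha_h)^e \tag{2}$$

*for some Frobenius eigenvalues $\alpha_1,\dots,\alpha_h$ of $A$. In particular, $a\ge1$ and $N$ is a $q$-Weil integer of weight $h/a$.*

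*Proof.* The space $D(V)$ is a quotient of $D(V_p(A))$. So $\Phi$ acts on the line $D(\det V)=\det D(V)$ by a product $\alpha_1\cdots\alpha_h$ of Frobenius eigenvalues. Let $b\ne0$ be a value of an element of this line. Then

$$\Phi b=\alpha_1\cdots\alpha_h\,b\qquad\text{and}\qquad\sigma_Kb=b,$$

the latter because $\sigma_K\in G_{Kk_\pi}$ acts trivially on $V$.

The character $\det V$ has Hodge–Tate weight $a$, so $b\in t^a\breve{\mathbb Q}_p$. Since $q_K^e=q^n$, formula (1) shows that $\Phi^e$ and $\sigma_K$ agree on $\breve{\mathbb Q}_p$, and that

$$\Phi^et=q^nt=N^n\sigma_Kt.$$

Therefore $\Phi^eb=N^{an}\sigma_Kb=N^{an}b$, which proves (2).

The right side of (2) is an algebraic integer whose complex absolute values all equal $q^{nh/2}>1$. The last assertion follows. ∎

**Lemma 2.** *Let $B/k$ be an abelian variety with potentially good reduction. Let $V\subset V_p(B)$ be an irreducible $G_k$-subrepresentation with abelian image. Then $\dim V$ divides $a(V)\,d$.*

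*Proof.* Let $E\subset\mathrm{End}(V)$ be the $\mathbb Q_p$-algebra generated by $G_k$. It is commutative, and $V$ is a faithful simple $E$-module. Hence $E$ is a field of degree $\dim V$ over $\mathbb Q_p$.

The space $(V\otimes\mathbb C_p(-1))^{G_k}$ has dimension $a(V)$ over $k$, hence dimension $a(V)\,d$ over $\mathbb Q_p$. It is also a vector space over $E$, because $E$ commutes with $G_k$. ∎

**Proposition 3.** *If $A/K$ is an abelian variety with good reduction and $A(Kk_\pi)[p^\infty]$ is infinite, then $(\mathrm W_d)$ holds.*

*Proof.* Let $B=\mathrm{Res}_{K/k}A$ be the Weil restriction. Over a suitable finite extension $K'/k$ it becomes a product of conjugates of $A$, and so has good reduction.

The group $B(k_\pi)=A(K\otimes_kk_\pi)$ has $A(Kk_\pi)$ as a direct factor. Hence $V_p(B)^{G_{k_\pi}}\ne0$. Choose an irreducible $G_k$-subrepresentation $V$ of this space, and put $h=\dim V$ and $a=a(V)$.

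Lemma 1, applied over $K'$, shows that $1\le a\le h$ and that $N$ is a $q$-Weil integer of weight $h/a$. Since $k_\pi/k$ is abelian, Lemma 2 shows that $c=ad/h$ is an integer. Then $1\le c\le d$ and $h/a=d/c$. ∎

## 4. From $\widetilde K$ to the Lubin–Tate extension

Call a commutative algebraic group $X/K$ *large* if $X(\widetilde{K'})_{\rm tor}$ is infinite for some finite extension $K'/K$. The field $\widetilde{K'}$ grows with $K'$, so largeness is unaffected by finite extension of the base field.

**Lemma 4.** *Let $X/K$ be $\mathbb G_m$ or an abelian variety with good reduction. If $X$ is large, then $X(K'k_\pi)[p^\infty]$ is infinite for some finite extension $K'/K$.*

*Proof.* Enlarge $K$ so that $X(\widetilde K)_{\rm tor}$ is infinite. The set

$$M=\{x\in F(\overline{\mathfrak m}) : [\pi^n](x)\in K\text{ for some }n\ge1\}$$

is a $G_K$-stable $\mathcal O_k$-module containing $M_0=F[\pi^\infty]$. So $\widetilde K=K(M)$ contains $k_\pi$ and is Galois over $K$, and its Galois group $\Gamma$ acts faithfully on $M$. Put $H=\mathrm{Gal}(\widetilde K/Kk_\pi)$.

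For $\rho\in\Gamma$ we have $(\rho-1)M\subset M_0$, and $H$ fixes $M_0$. Hence, in $\mathrm{End}(M)$,

$$(\tau-1)(\rho-1)=0\qquad(\tau\in H,\ \rho\in\Gamma).$$

In particular, $\tau\mapsto\tau-1$ embeds $H$ in the additive group of $\mathrm{End}(M)$, so $H$ is abelian.

The image of $G_K$ in $\mathcal O_k^\times$ is open, so some $\gamma\in\Gamma$ acts on $M_0$ by a rational integer $u>1$. Then $\gamma(\tau-1)\gamma^{-1}=\gamma(\tau-1)=u(\tau-1)$. That is,

$$\gamma\tau\gamma^{-1}=\tau^u\qquad(\tau\in H). \tag{3}$$

The Galois group of the residue extension of $\widetilde K/K$ is procyclic. The image of $H$ in it has finite index, because $k_\pi/k$ is totally ramified, and is killed by $u-1$, by (3). A procyclic group of finite exponent is finite, so $\widetilde K$ has finite residue field. Reduction is injective on prime-to-$p$ torsion, so the prime-to-$p$ torsion of $X(\widetilde K)$ is finite. Thus $V=V_p(X)^{G_{\widetilde K}}$ is nonzero.

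The abelian group $H$ has a common eigenvector $v$ in the scalar extension $V\otimes\overline{\mathbb Q}_p$. Let $\theta$ be its character. By (3), $\gamma^{-i}v$ is an eigenvector with character $\theta^{u^i}$ for every $i\ge0$. Only finitely many characters occur, so $\theta$ has finite order.

The fixed field of $\ker\theta$ is therefore $K'k_\pi$ for some finite extension $K'/K$. Since $G_{K'k_\pi}$ fixes $v$, and invariants commute with extension of scalars, $V_p(X)^{G_{K'k_\pi}}\ne0$. ∎

## 5. Reduction to $\mathbb G_m$ and good reduction

**Lemma 5.** *Let $X/K$ be large, of dimension at most $g$, and suppose that $\mathbb G_m$ is not large. Then there are an extension $K_1/K$ of degree at most $15^{4g^2}$ and a large abelian variety $B/K_1$ with good reduction and $\dim B\le g$.*

*Proof.* Finite groups and vector groups are not large, and by hypothesis neither are tori. An extension of two groups that are not large is not large, since taking rational torsion points is left exact. Hence the abelian quotient $A$ of the identity component of $X$ is large.

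Put $K_1=K(A[15])$. Its degree over $K$ is at most $|\mathrm{GL}_{2g}(\mathbb Z/15)|\le15^{4g^2}$. Take $\Lambda$, $S$ and $B$ as in (F5) for $A/K_1$. It suffices to show that $S$ is large.

Suppose it is not. Choose a finite extension $K'/K_1$ such that $\Lambda\subset S(K')$ and $A(\widetilde{K'})_{\rm tor}$ is infinite. Let $m$ be the order of $S(\widetilde{K'})_{\rm tor}$.

Let $P\in A(\widetilde{K'})_{\rm tor}$, with lift $Q\in S(\overline{\mathbb Q}_p)$, and let $\rho\in G_{K'}$. A nonzero multiple of $Q$ lies in $\Lambda$, so $\rho Q-Q$ is torsion. Its image $\rho P-P$ is rational over $\widetilde{K'}$, since $\widetilde{K'}/K'$ is Galois. The torsion of $S(\overline{\mathbb Q}_p)$ injects equivariantly into $A(\overline{\mathbb Q}_p)$, because $\Lambda$ is torsion-free. So $\rho Q-Q\in S(\widetilde{K'})_{\rm tor}$, and therefore $\rho(mP)=mP$.

Thus multiplication by $m$, which has finite kernel, maps the infinite group $A(\widetilde{K'})_{\rm tor}$ into the finite group $A(K')_{\rm tor}$. This is a contradiction. ∎

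## 6. Proof of the Theorem

For a sufficiently large finite extension $K'/K$ inside $L$, the group $X$ descends to $K'$ and $L=K'\widetilde K\subset\widetilde{K'}$. So $X$ is large.

**(a)** Extend the base field so that $X$ has good reduction. Then apply Lemma 4 and Proposition 3.

**(b)** If $\mathbb G_m$ is large, Lemma 4 gives $\mu_{p^\infty}\subset K'k_\pi$ for some finite extension $K'/k$. Then (1) gives

$$(q/N)^{[K':k]}=\chi(\sigma_{K'})=1,$$

so $(\mu)$ holds. Otherwise, apply (a) to the abelian variety $B$ of Lemma 5.

**(c)** By (b), every value of $N$ that occurs is a $q$-Weil integer. It remains to show that only finitely many values occur for given $q$, $f$ and $g$. Condition $(\mu)$ allows only finitely many, since $\mathbb Q_p$ has finitely many roots of unity.

Suppose that $(\mu)$ fails, so that $\mathbb G_m$ is not large. Apply Lemma 5 to $X/K$ to obtain $B/K_1$, and put $f'=15^{4g^2}f$. Then

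$$r:=f_{K_1/k}\le f_{K_1}\le f'.$$

By Lemma 4, $V=V_p(B)^{G_{K'k_\pi}}$ is nonzero for some finite extension $K'/K_1$. Put $s=e_{K'/k}\,f_{K'/K_1}$, so that $[K':k]=rs$. Identity (2) for $V$ reads

$$(N^{ar})^s=(\beta_1\cdots\beta_h)^s,\qquad 1\le a\le h\le2g,$$

where the $\beta_i$ are Frobenius eigenvalues of $B/K_1$.

The $\beta_i$ are algebraic integers of degree at most $2g$ whose complex absolute values are at most $p^{f'/2}$. There are finitely many such numbers. So the pair $(ar,\ \beta_1\cdots\beta_h)$ lies in a finite set depending only on $p$, $f$ and $g$. Two values of $N$ giving the same pair differ by a root of unity in $\mathbb Q_p$. Hence only finitely many values of $N$ occur. ∎
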